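# A sharp tail criterion for the Tracy–Widom law of sample canonical correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider two independent data matrices of proportional dimensions, with i.i.d. entries distributed as standardized variables $\xi$ and $\zeta$. F. Yang proved the Tracy–Widom law for the largest sample canonical correlations when both tails are $o(t^{-4})$, and conjectured that this condition is necessary. We show that the threshold is instead
$$t^6\,\mathbb P(|\xi|>t)\,\mathbb P(|\zeta|>t)\to0 .$$
This condition is always necessary. It is sufficient if the two laws coincide, if one tail has a power exponent, or more generally if the two moment indices sum to at least six. In particular, for a common entry law, the Tracy–Widom law holds if and only if $t^3\,\mathbb P(|\xi|>t)\to0$. No symmetry or density is assumed.

## 1. Results

Suppose that $c_1=p/n$ and $c_2=q/n$ converge to positive limits whose sum is less than $1$. Let $\xi,\zeta$ be real random variables with mean $0$ and variance $1$. Let $X$ ($p\times n$) and $Y$ ($q\times n$) be independent, with i.i.d. entries distributed as $\xi/\sqrt n$ and $\zeta/\sqrt n$ respectively.

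Let $P,Q$ be the orthogonal projections onto the row spaces of $X,Y$. The squared sample canonical correlations are the eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $QPQ$. They do not change if invertible population covariances are inserted. Put
$$\lambda_+=\Big(\sqrt{c_1(1-c_2)}+\sqrt{c_2(1-c_1)}\Big)^2,\qquad c_{TW}=\Big(\frac{\lambda_+^2(1-\lambda_+)^2}{\sqrt{c_1c_2(1-c_1)(1-c_2)}}\Big)^{1/3}.$$
We say that **(TW)** holds if, for every fixed $r$, the vector $\big(n^{2/3}(\lambda_l-\lambda_+)/c_{TW}\big)_{l\le r}$ converges to the joint limit law of the $r$ largest rescaled GOE eigenvalues. Write $\bar F_\xi(t)=\mathbb P(|\xi|>t)$.

### Previous results

Johnstone [9] proved the Tracy–Widom limit for Gaussian data. Han, Pan and Q. Yang [7] proved it when all moments are finite. The best result known to me is F. Yang's [17, Theorem 2.7]: (TW) holds if
$$t^4\big(\bar F_\xi(t)+\bar F_\zeta(t)\big)\to0 .$$
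Ma and Yang [13] extended this to finite-rank correlations, again under a fourth-order tail condition.

The analogous condition is necessary for Wigner and sample covariance matrices [10, 3], and [17, Remark 2.8] conjectures that it is necessary here. Rotation invariance gives a trivial exception when one matrix is Gaussian, but says nothing when neither is.

Thresholds below four are known in other models. Bao, Lee and Xu [2] found the exponent $8/3$ for the fluctuations of the smallest eigenvalue of a covariance matrix. For sample correlation matrices, Li, Lin, Liu, Xie and Zhao [11] showed that large entries sharing a column govern the first-order limits of the extreme eigenvalues, with critical exponent $3$ when $p/n$ has a limit below $1$; see also [12]. These works do not concern canonical correlations.

### New results

Define the moment indices
$$\alpha=\sup\{a:\mathbb E|\xi|^a<\infty\},\qquad \beta=\sup\{a:\mathbb E|\zeta|^a<\infty\},$$
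which lie in $[2,\infty]$. Consider the condition
$$\lim_{t\to\infty}t^6\,\bar F_\xi(t)\,\bar F_\zeta(t)=0.\tag{T}$$

**Theorem 1.**

1. If (T) holds and $\alpha+\beta\ge6$, then (TW) holds.
2. If (T) fails, then $\limsup_n\mathbb P(\lambda_1>1-\varepsilon)>0$ for every $\varepsilon>0$. If $t^6\bar F_\xi(t)\bar F_\zeta(t)\to\infty$, then $\lambda_1\to1$ in probability.

**Corollary 2.** Suppose that $\xi$ and $\zeta$ have the same law, or that one of the two tails equals $t^{-a+o(1)}$ for some $a$. Then (T), (TW), and the convergence $\lambda_1-\lambda_+\to0$ in probability are equivalent.

*Proof.* For equal laws, (T) gives $\alpha=\beta\ge3$. If $\bar F_\xi(t)=t^{-a+o(1)}$, then $\alpha=a$, and (T) gives $\beta\ge6-a$. Now apply Theorem 1, noting that $\lambda_+$ stays away from $1$. ∎

For standardized Student variables with $\nu_1,\nu_2>2$ degrees of freedom, (TW) therefore holds exactly when $\nu_1+\nu_2>6$. The result of [17] requires $\nu_1,\nu_2>4$. Also, if one tail is $O(t^{-4})$, the other variable needs only a finite variance.

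Theorem 1 leaves open the case in which (T) holds but $\alpha+\beta<6$. This requires two different tails, neither of which has a power exponent.

Sufficiency follows from a result for general projections. Put
$$\omega_+=c_1+\sqrt{\frac{c_1c_2(1-c_1)}{1-c_2}},\qquad \tau_n(\zeta)=\mathbb E\min\Big(\zeta^2,\frac{\zeta^4}{n}\Big),\qquad \ell(P)=\frac1n\sum_\mu|P_{\mu\mu}-c_1|.$$
The number $\omega_+$ lies in $(c_1,1)$ and stays away from both endpoints.

**Theorem 3.** Let $\beta\ge3$, and let $P$ be any random orthogonal projection of rank $p$ that is independent of $Y$. Suppose that, for some $\delta>0$ and every $\kappa>0$,

- (H1) $\ \tau_n(\zeta)\,\mathbb E\ell(P)=O(n^{-2/3-\delta})$;
- (H2) $\ n^{3/2}\bar F_\zeta(\kappa\sqrt n)\to0$;
- (H3) $\ n\bar F_\zeta(\kappa\sqrt n)\sum_\mu\mathbb P(P_{\mu\mu}>\omega_+-\delta)\to0$.

Then the eigenvalues of $QPQ$ satisfy (TW). The same implication holds along any subsequence of $n$.

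### Method

We replace the rows of $Y$ by Gaussian rows, one at a time. A row $y$ matters only through $y/|y|$. Its leading effect is a quadratic form in $y/|y|$, whose mean is essentially universal by exchangeability. The error caused by heavy tails then carries an extra small factor, controlled by $\ell(P)$.

Several techniques are borrowed:

- row replacement, from Pillai–Yin [14];
- smoothed counting functions, from Erdős–Yau–Yin [5];
- cutoffs inside the test function, from Tao–Vu [15];
- conditioning on large entries, from [10, 1, 2];
- linearization, as in [7, 17];
- isotropic recursive moment estimates, from He–Knowles–Rosenthal [8];
- the Laplace transform formula for self-normalized moments, from Giné–Götze–Mason [6].

## 2. Conventions and tools

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $T_{uv}=u^TTv$. "With high probability" (w.h.p.) means outside an event of probability $O(n^{-C})$ for every $C$. We write $a\prec b$ if $|a|\le n^\varepsilon b$ w.h.p. for every $\varepsilon>0$.

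All estimates are uniform in $P$, in indices, and in deterministic unit vectors. Whenever we take the expectation of a $\prec$ bound, the variables are polynomially bounded, and we omit the negligible contribution of the exceptional event.

Set $\phi=n^{-1/100}$. We use three published facts.

**Fact 1** ([17, Theorem 2.5], Gaussian case). For Gaussian $X,Y$, (TW) holds. Moreover, for $j\le\min(p,q)/2$, the eigenvalue $\lambda_j$ is within $O_\prec(j^{-1/3}n^{-2/3})$ of a classical location whose distance from $\lambda_+$ is of order $((j-1)/n)^{2/3}$. Consequently,
$$\sum_j\big(1+n^{4/3}(\lambda_j-\lambda_+)^2\big)^{-1}\prec1 .$$
By rotation invariance, these statements hold for Gaussian $Y$ and any independent $P$ of rank $p$.

**Fact 2** ([16]). Fix a nondegenerate law and $a<1$. There is $c>0$ such that, for large $n$, a $k\times n$ matrix with $k\le an$ and i.i.d. entries of this law has least singular value at least $c\sqrt n$ with probability at least $1-e^{-cn}$.

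**Fact 3** ([4, Lemma 3.8]). Let $w\in\mathbb R^n$ have independent centered entries, bounded by $2\phi$ and of variance at most $1/n$. For deterministic $a$ and $T$,
$$a^Tw\prec\phi\|a\|_\infty+n^{-1/2}|a|,\qquad w^TTw-\mathbb Ew^TTw\prec\phi\|T\|_{\max}+n^{-1}\|T\|_F .$$

### Algebraic identities

Put $A=I-P$ and $\gamma_+=\dfrac{\omega_+-c_1}{\omega_+(1-\omega_+)}>0$. Direct calculation gives
$$(A-\omega)^{-1}=\frac{\omega-P}{\omega(1-\omega)},\qquad(\omega-c_1)(\omega-\lambda_+)+c_2\omega(1-\omega)=(1-c_2)(\omega-\omega_+)^2.\tag{2.1}$$
In particular, $\gamma_+(\omega_+-\lambda_+)=-c_2$.

### Random vectors

Through Section 5 we assume $\beta\ge3$ and write $\tau_n=\tau_n(\zeta)$. Moments of order just below $3$ give, for $t=\zeta/\sqrt n$,
$$\mathbb E\min(t^2,|t|^3)\prec n^{-3/2},\qquad \frac cn\le\tau_n\prec n^{-1/2},\qquad \mathbb E|t|^j1_{|t|>\phi}\prec n^{-3/2}\phi^{j-3}\quad(j=0,1,2).\tag{2.2}$$

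Let $x\in\mathbb R^n$ have independent coordinates, each distributed as $\zeta/\sqrt n$ or $N(0,1/n)$, except that one coordinate may be zero. By truncation and Hoeffding's inequality, $|x|^2\ge1/2$ w.h.p. Decompose
$$x=b+\bar w+w,\qquad b_\mu=x_\mu1_{|x_\mu|>\phi},\qquad\bar w=-\mathbb Eb.\tag{2.3}$$
Fact 3 applies to $w$. By (2.2), $\|\bar w\|_1\le n^{-0.4}$, and $b$ has $O_\prec(1)$ nonzero entries, so $\|b\|_1\prec|x|$. Hence, with $\hat x=x/|x|$, every deterministic symmetric $T$ satisfies
$$|\hat x^TT\hat x|+\|T\hat x\|_\infty\prec\|T\|_{\max}.\tag{2.4}$$

For deterministic $|a_\mu|\le1$ we also have
$$\mathbb E\Big|\sum_\mu a_\mu(x_\mu^2-\mathbb Ex_\mu^2)\Big|\le C\tau_n^{1/2},\qquad\mathbb E\min\big(1,(|x|^2-1)^2\big)\le C\tau_n.\tag{2.5}$$
Indeed, split each $x_\mu^2$ according to whether $|x_\mu|\le1$. The centered sum of the small parts has variance $O(\tau_n)$, and that of the large parts has $L^1$ norm $O(\tau_n)$. The proof of (2.5) uses only finite variance.

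## 3. A local law with an unbounded deformation

For a real $(q-1)\times n$ matrix $B$, define
$$M_B(\omega,\gamma)=\begin{pmatrix}A-\omega&B^T\\B&-\gamma\end{pmatrix}^{-1},\qquad M_*=M_B(\omega_+,\gamma_+).$$
Let $I_1,I_2$ be the projections onto the two blocks of $\mathbb R^n\oplus\mathbb R^{q-1}$. Set $z_0=\lambda_++in^{-2/3}$ and $c_0=1/600$.

**Proposition 4.** Let $P$ and $B$ be deterministic, with $\operatorname{rank}B\le2n^{0.6}$ and $\|M_*\|\le C$. Let $W$ have independent centered entries, at most $n^{0.6}$ of which vanish identically. Suppose each other entry has variance $1/n$ and is either Gaussian, or bounded by $2\phi$ with third absolute moment $O_\prec(n^{-3/2})$. For $z=E+i\eta$, put
$$R=M_{B+W}(z,i\eta),\qquad m_j=n^{-1}\operatorname{Tr}RI_j .$$
Then, for deterministic real unit vectors $u,v$:

- (a) $R_{uv}\prec1$ if $|E-\lambda_+|\le n^{-1/6}$ and $\eta=n^{-1+\varepsilon}$, for any fixed $\varepsilon\in(0,1/3]$.
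- (b) At $z_0$, $\ |(R-M_*)_{uv}|+|m_1-\gamma_+|\prec n^{-c_0}$.
- (c) At $z_0$, $\ n^{-1}\sum_{\mu\le n}\mathbb E|R_{\mu\mu}-m_1|\prec n^{-1/6-c_0/2}+\ell(P)$.

*Proof.* Write $R=(H+\mathcal W-i\eta)^{-1}$, where
$$H=\begin{pmatrix}A-E&B^T\\B&0\end{pmatrix},\qquad \mathcal W=\begin{pmatrix}0&W^T\\W&0\end{pmatrix}.$$
Thus $\|R\|\le1/\eta$ and $|Rv|^2=\operatorname{Im}R_{vv}/\eta$. Put
$$\Sigma=m_2I_1+m_1I_2,\quad\omega=z+m_2,\quad\gamma=i\eta+m_1,\quad M=M_B(\omega,\gamma),\quad\mathcal D=(\mathcal W+\Sigma)R.$$
Then $\|M\|\le1/\eta$ and
$$\mathcal D=I-(H-i\eta-\Sigma)R,\qquad M-R=M\mathcal D.\tag{3.1}$$
Because $H$ may be large, we use the norm $|u|_*=|u|+|Hu|$. Throughout, $1/n\le\eta\le1$.

**Step 1: moment estimate.** Suppose that, for all deterministic real unit vectors,
$$R_{uv}\prec\Lambda,\qquad n^{-1}|Rv|^2\prec\Psi^2,\tag{3.2}$$
where $1\le\Lambda\le\phi^{-1/6}$, $\Psi\ge n^{-1/5}$, and $\theta:=\phi^{1/2}+\Lambda^2\Psi^{1/3}\le1$. We claim that $D:=\mathcal D_{uv}\prec\theta$ for deterministic real $u,v$ with $|u|_*\le1$ and $|v|\le1$.

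By (3.1),
$$D=u^Tv-R_{Hu,v}+(i\eta+m_2)R_{I_1u,v}+(i\eta+m_1)R_{I_2u,v}.$$
Below, $(a,b)$ ranges over ordered pairs of indices in opposite blocks. Let $\partial=\partial_{ab}$ be the derivative in the corresponding entry of $W$, so that $\partial R=-R(e_ae_b^T+e_be_a^T)R$. Put
$$\rho_{ab}=|R_{av}|+|R_{bv}|,\qquad t_b=\Psi^2+\sum_{x\in\{v,Hu,I_1u,I_2u\}}|R_{bx}|.$$
For $l\ge1$, differentiation and Cauchy–Schwarz give $\partial^lm_j\prec\Lambda^{l-1}\Psi^2$ and
$$\partial^lR_{bv}\prec\Lambda^l\rho_{ab},\qquad\partial^lD\prec\Lambda^{l+1}(\rho_{ab}+\Psi^2),\qquad\sum_au'_a\partial_{ab}D\prec\Lambda^2t_b,\tag{3.3}$$
where $u'$ is any deterministic vector with $|u'|\le1$. With the notation $\langle f\rangle=n^{-3/2}\sum_{a,b}|u_a||f_{ab}|$, Cauchy–Schwarz also gives
$$\langle1\rangle\le C,\qquad\langle\rho\rangle\prec\Psi,\qquad n^{-1}\sum_bt_b^2+\langle\rho_{ab}t_b\rangle\prec\Psi^2.\tag{3.4}$$

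Write
$$\mathbb E|D|^{2r}=\mathbb E\Big(\sum_{a,b}u_a\mathcal W_{ab}R_{bv}+u^T\Sigma Rv\Big)D^{r-1}\bar D^r .$$
To each entry $w=\mathcal W_{ab}$ apply the cumulant expansion (see [8]):
$$\mathbb Ewf(w)=\sum_{j=1}^J\frac{\mathsf c_{j+1}}{j!}\mathbb Ef^{(j)}(w)+O_J\Big(\phi^{J+2}\sup_{|t|\le2\phi}|f^{(J+1)}(t)|\Big).$$
The cumulants satisfy $\mathsf c_{j+1}\prec n^{-3/2}\phi^{j-2}$ for $j\ge2$. For Gaussian entries, the term $j=1$ is exact.

Since $\phi\Lambda\le\phi^{5/6}$, a resolvent expansion shows that the bound $R_{uv}\prec\Lambda$ survives any change of size $O(\phi)$ in one entry. The total remainder is therefore $O_\prec(n^2\phi^{J+2}\Lambda^{J+4r})$, which is negligible for large fixed $J$.

For $j=1$, first treat all variances as $1/n$. The part $-R_{bb}R_{av}$ of $\partial R_{bv}$ cancels $u^T\Sigma Rv$ exactly. In the remaining terms, sum over $a$ first. By (3.2)–(3.4),
$$\frac1n\sum_b|R_{bv}|\Big(\Big|\sum_au_aR_{ba}\Big|+\Big|\sum_au_a\partial_{ab}D\Big|\Big)\prec\Lambda^2\Psi^2 .$$
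Correcting for the vanishing entries costs $O_\prec(n^{-0.4}\Lambda^4)$ in these coefficients. So the terms with $j=1$ contribute
$$O_\prec(\Lambda^4\Psi^2)\big(\mathbb E|D|^{2r-1}+\mathbb E|D|^{2r-2}\big).\tag{3.5}$$

For $j\ge2$, consider a term in which $l\le j$ of the factors $D,\bar D$ are differentiated. By (3.3) and (3.4), it contributes
$$O_\prec(\phi^{j-2}\Lambda^{3j}\Psi)\,\mathbb E|D|^{2r-1-l}.\tag{3.6}$$
Here $\phi^{j-2}\Lambda^{3j}\Psi=(\phi\Lambda^3)^{j-2}\Lambda^6\Psi\le\theta^{j+1}\le\theta^{l+1}$. Hence
$$\mathbb E|D|^{2r}\prec\sum_{l=1}^{2r}\theta^l\,\mathbb E|D|^{2r-l}.$$
The inequalities of Hölder and Markov give $D\prec\theta$.

**Step 2: stability.** Put $\Delta=(\omega-\omega_+)I_1+(\gamma-\gamma_+)I_2$, so that $M^{-1}=M_*^{-1}-\Delta$. Fix a constant $\delta_0>0$ with
$$4\delta_0\le\min(\|M_*\|^{-1},\omega_+,1-\omega_+,\gamma_+).$$
Let $\eta\le\eta_*$, where $\eta_*$ is a small constant, and let $|E-\lambda_+|\le n^{-1/6}$. Let $\Omega$ be the event
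$$|\omega|+|\gamma|+\|M_B(\omega,\gamma)\|+\|M_0(\omega,\gamma)\|\le C_1 .$$
We take $C_1=C_1(\eta_*)$ so large that $\Omega$ holds whenever $\eta=\eta_*$ or $\|\Delta\|\le\delta_0$.

Assume the hypotheses of Step 1, with $\theta\le n^{-c}$. We claim that on $\Omega$,
$$(R-M)_{uv}\prec\theta,\qquad\|\Delta\|\le C(\eta+|E-\lambda_+|)^{1/2}+O_\prec(\theta^{1/2}),\tag{3.7}$$
where $C$ does not depend on $\eta_*$.

On the set of pairs $(\omega',\gamma')$ that satisfy the bound defining $\Omega$, the vector $M_B(\omega',\gamma')u$ is bounded and Lipschitz in the norm $|\cdot|_*$. Also $|x^T\mathcal Dv|\le Cn^2|x|_*$ for every $x$. Apply Step 1 to real and imaginary parts on an $n^{-10}$-net of this set. By (3.1), the first bound in (3.7) follows.

On $\Omega$, the matrix $M-M_0(\omega,\gamma)$ has bounded norm and rank $O(n^{0.6})$. Taking partial traces gives
$$m_1=\frac{\omega-c_1}{\omega(1-\omega)}+O_\prec(\theta),\qquad\gamma m_2=-c_2+O_\prec(\theta).$$
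Therefore
$$\frac{(\omega-c_1)(\omega-z)}{\omega(1-\omega)}=-c_2-i\eta m_2+O_\prec(\theta).$$
Since $\operatorname{Im}m_2\ge0$, the right side has real part at least $-c_2-o(1)$. The left side tends to $-1$ as $|\omega|\to\infty$. Thus $|\omega|\le C$, with $C$ independent of $\eta_*$.

Clearing the denominator and using (2.1), we get
$$|\omega-\omega_+|^2\le C(\eta+|E-\lambda_+|)+O_\prec(\theta).$$
Comparing $\gamma(\omega-z)=-c_2+O_\prec(\theta)$ with $\gamma_+(\omega_+-\lambda_+)=-c_2$ gives the bound on $\gamma-\gamma_+$. This proves (3.7). Fix $\eta_*$ so small that (3.7) gives $\|\Delta\|\le\delta_0/2$ w.h.p. on $\Omega$.

**Step 3: proof of (a) and (b).** Take $\Lambda=n^{\varepsilon/1000}$ and $\Psi^2=\Lambda n^{-\varepsilon}$. Then $\theta\le2n^{-\varepsilon/100}$.

At $\eta=\eta_*$, (3.2) is trivial. So there $R_{uv}\prec1$, and $\|\Delta\|\le\delta_0/2$ w.h.p. Suppose these two statements hold at some $\eta$. The function $\eta\operatorname{Im}R_{vv}$ is nondecreasing in $\eta$, and $|\partial_\eta R_{vv}|\le\operatorname{Im}R_{vv}/\eta$. With polarization, this gives (3.2) throughout $[\max(\eta/\Lambda,n^{-1+\varepsilon}),\eta]$.

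Descend through a grid of mesh $n^{-10}$ in this interval. W.h.p., at every grid point, $\|\Delta\|\le\delta_0$ implies $\|\Delta\|\le\delta_0/2$. Since $\Delta$ is $O(n^2)$-Lipschitz in $\eta$, the latter bound propagates. Then (3.7) restores $R_{uv}\prec1$.

After boundedly many such intervals we reach $\eta=n^{-1+\varepsilon}$, which proves (a). Taking $\varepsilon=1/3$ in (3.7) and using $\|M-M_*\|\le C\|\Delta\|$ proves (b).

**Step 4: proof of (c).** Since $M_*$ is real, (b) gives $\operatorname{Im}R_{vv}(z_0)\prec n^{-c_0}$. Thus (3.2) holds at $z_0$ with
$$\Lambda=1,\qquad \Psi=n^{-1/6-c_0/2}.$$
Let $\mathcal V$ be the supremum of $\mathbb E|\mathcal D_{uv}|^2$ over real $u,v$ with $|u|_*\le1$ and $|v|\le1$.

On the event $\|\Delta\|\le\delta_0$ we have $M=\sum_l(M_*\Delta)^lM_*$. The $l$-th term of $Me_a$ is a sum of $2^l$ deterministic vectors of $|\cdot|_*$-norm at most $C\|M_*\|^l$, with random coefficients bounded by $\delta_0^l$. By (3.1) and Minkowski's inequality,
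$$\mathbb E|(R-M)_{av}|^2\le C\mathcal V+n^{-1}.$$
Since $\sum_a|M_{av}|^2\le C$ w.h.p., it follows that
$$\mathbb E\langle|R_{av}|^2\rangle\le C(\mathcal V+n^{-1/2}).\tag{3.8}$$

Now repeat the expansion of Step 1 with $r=1$. There are three kinds of terms.

- The terms with $j=1$, and those in which $\bar D$ is not differentiated, contribute $O_\prec(\Psi^2+\Psi\mathcal V^{1/2})$ by (3.5) and (3.6).
- For $j=2$, the other terms are $R_{bv}\partial^2\bar D$ and $\partial R_{bv}\,\partial\bar D$. Both are $O_\prec(\rho_{ab}t_b+\Psi^2)$, by (3.3) with $u'=e_a$. They contribute $O_\prec(\Psi^2)$ by (3.4).
- For $j\ge3$, the other terms contribute $O_\prec(\phi)\,\mathbb E\langle\rho^2+\Psi^2\rangle\prec\Psi^2+\phi\mathcal V$, by (3.4) and (3.8).

Thus $\mathcal V\prec\Psi^2+\Psi\mathcal V^{1/2}+\phi\mathcal V$, which gives $\mathcal V\prec\Psi^2$.

Finally, $M-M_0(\omega,\gamma)$ has trace norm $O(n^{0.6})$ w.h.p. By (2.1),
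$$\frac1n\sum_{\mu\le n}\mathbb E\Big|R_{\mu\mu}-\frac{\omega-c_1}{\omega(1-\omega)}\Big|\prec\Psi+n^{-0.4}+\ell(P).$$
Since $m_1$ is the average of these $R_{\mu\mu}$, (c) follows. ∎

## 4. Replacing one self-normalized row

**Lemma 5.** Fix $d$. Let $\psi:\mathbb R^d\times\mathbb R\to\mathbb R$ satisfy $\|\psi\|_{C^8}\le C$ and $\psi(0,\cdot)=0$. Let $K,D_1,\dots,D_d$ be deterministic real symmetric $n\times n$ matrices with
$$\operatorname{Tr}K=0,\qquad\|K\|_{\max}\le C,\qquad\max_\mu|Ke_\mu|\le Cn^{1/4},\qquad\|D_l\|_{\max}\le\sigma,$$
where $n^{-1}\le\sigma\le n^{-1/4}$. Put $\mathbf d(y)=(\hat y^TD_l\hat y)_{l\le d}$ and $h(y)=\hat y^TK\hat y$, with $\hat 0=0$. If $y$ is a row of $Y$ and $y'\sim N(0,I/n)$, then
$$\mathbb E\psi(\mathbf d(y),h(y))-\mathbb E\psi(\mathbf d(y'),h(y'))\prec\sigma\Big(n^{-3/4}+\frac{\tau_n}{n}\sum_\mu|K_{\mu\mu}|\Big).$$

*Proof.* **The linear part.** By exchangeability, $\mathbb E\hat y_\mu^2=\mathbb P(y\ne0)/n$. The variable $\rho=\sum_{\mu\ge3}y_\mu^2$ is at least $1/2$ w.h.p. On that event,
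$$\mathbb E[\hat y_1\hat y_2\mid\rho]=\int_0^\infty e^{-s\rho}\big(\mathbb Ey_1e^{-sy_1^2}\big)^2ds\prec n^{-3}.$$
Here we used $\mathbb Ey_1=0$, the bound $|\mathbb Ey_1(e^{-sy_1^2}-1)|\le(1+s)\mathbb E\min(y_1^2,|y_1|^3)$, and (2.2). Consequently $\mathbb E\mathbf d(y)-\mathbb E\mathbf d(y')\prec\sigma/n$.

We may therefore subtract $\nabla_{\mathbf d}\psi(0,0)\cdot\mathbf d$ from $\psi$, and assume
$$\nabla_{\mathbf d}\psi(0,0)=0.\tag{4.1}$$
Derivatives of positive order remain bounded.

**One coordinate.** Replace the coordinates of $y$ by those of $y'$ one at a time. At coordinate $\mu$, let $x$ be the hybrid vector with $x_\mu=0$. We may work on the event $\Xi=\{|x|^2\ge1/2\}$. At the vector $x+te_\mu$, with $s=t/|x|$,
$$\mathbf d=\frac{\mathbf d_0+2\mathbf d_1s+\mathbf d_2s^2}{1+s^2},\qquad h=\frac{h_0+2h_1s+h_2s^2}{1+s^2}.$$
Here $(h_0,h_1,h_2)=(\hat x^TK\hat x,(K\hat x)_\mu,K_{\mu\mu})$, and the $\mathbf d_j$ are defined in the same way from the $D_l$. By (2.4), $|\mathbf d_j|\prec\sigma$ and $h_j\prec1$.

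Both $(Kx)_\mu$ and the off-diagonal part of $x^TKx$ have second moment $O(n^{-1/2})$. For the diagonal part, use (2.5) and $\operatorname{Tr}K=0$. This gives
$$\mathbb E(|h_0|+|h_1|)1_\Xi\prec n^{-1/4}.\tag{4.2}$$

Put $h^\circ=h_2s^2/(1+s^2)$ and write $\psi(\mathbf d,h)=\Theta(s)+\mathcal R(s)$, where
$$\Theta(s)=\mathbf d\cdot\nabla_{\mathbf d}\psi(0,h^\circ).$$
Taylor's formula gives
$$\mathcal R=\int_0^1(1-u)\,\mathbf d^T\nabla_{\mathbf d}^2\psi(u\mathbf d,h)\,\mathbf d\,du+(h-h^\circ)\,\mathbf d\cdot\int_0^1\partial_h\nabla_{\mathbf d}\psi\big(0,h^\circ+u(h-h^\circ)\big)du .$$
The functions $s^j/(1+s^2)$, $j=0,1,2$, and all their derivatives are bounded on $\mathbb R$. Using (4.1) for $\Theta$, we obtain
$$\|\mathcal R\|_{C^3(\mathbb R)}\prec\sigma(\sigma+|h_0|+|h_1|),\qquad\|\Theta\|_{C^4(\mathbb R)}\prec\sigma|K_{\mu\mu}|,$$
and
$$\Theta'''(0)=12K_{\mu\mu}\,\mathbf d_1\cdot\partial_h\nabla_{\mathbf d}\psi(0,0).$$

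The two choices of $t$ are independent of $x$ and have the same first two moments. So the second-order Taylor polynomials at $s=0$ cancel in expectation. Three contributions remain.

*The remainder of $\mathcal R$.* It is at most $C\|\mathcal R\|_{C^3}\min(t^2,|t|^3)$. By (2.2) and (4.2), it contributes $O_\prec(\sigma n^{-7/4})$.

*The remainder of $\Theta$ after removing $\frac16\Theta'''(0)s^31_{|t|\le1}$.* It is at most $C\|\Theta\|_{C^4}\min(t^2,t^4)$, and contributes $O_\prec(\sigma|K_{\mu\mu}|\tau_n/n)$.

*The cubic term.* Its expectation is a bounded linear combination of the products
$$\mathbb E[t^31_{|t|\le1}]\cdot\mathbb E\big[(D_lx)_\mu|x|^{-4}1_\Xi\big].$$
The first factor is $O_\prec(n^{-3/2})$. The variable $(D_lx)_\mu$ has mean zero and variance at most $\sigma^2$. By (2.5), the second factor is therefore at most
$$\sigma\big\||x|^{-4}1_\Xi-1\big\|_{L^2}\le C\sigma\tau_n^{1/2}\prec\sigma n^{-1/4}$$
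in absolute value. So the cubic term contributes $O_\prec(\sigma n^{-7/4})$.

Summing over $\mu$ proves the lemma. ∎

## 5. Proof of Theorem 3

### 5.1 A test function

Let $Z$ be a matrix with $n$ columns and linearly independent rows. Let $A_Z$ be the compression of $A$ to $\ker Z$, with eigenvalues $a_j$. Let $G_Z(z)=(A_Z-z)^{-1}$, extended by zero on $(\ker Z)^\perp$. For $\operatorname{Im}z>0$, put $L_Z(z)=\sum_j\log(a_j-z)$, using the principal branch.

Suppose $Z^+$ is obtained by adding a row $y$ whose projection $y_\perp$ onto $\ker Z$ is nonzero. Cramer's rule gives
$$L_{Z^+}(z)-L_Z(z)=\log\big(y^TG_Z(z)y\big)-\log|y_\perp|^2.\tag{5.1}$$
The branches agree, as one sees by letting $z\to i\infty$.

Apply Jacobi's complementary minor identity to $P-z$, whose inverse is $(z-A)/(z(1-z))$. For $Y$ of full rank, this gives
$$\det(z-A_Y)=z^{p-q}(z-1)^{n-p-q}\prod_{j\le q}(z-\lambda_j).$$
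So the $a_j$ and the $\lambda_j$ coincide in $(0,1)$, and
$$\#\{\lambda_j>E\}=p-\#\{a_j\le E\}\qquad(0<E<1).\tag{5.2}$$

Fix $r\ge0$, real numbers $s_1,\dots,s_r$, and a small $\varepsilon>0$. Put
$$\eta_0=n^{-2/3},\qquad \eta_1=n^{-\varepsilon}\eta_0,\qquad E_l=\lambda_++c_{TW}s_l\eta_0,\qquad x_j=(a_j-\lambda_+)/\eta_0 .$$
Define
$$U=\sum_j\frac1{1+x_j^2},\qquad S_0=\operatorname{Re}\big[L_Z(\lambda_++2i\eta_0)-L_Z(z_0)\big]=\frac12\sum_j\log\Big(1+\frac3{1+x_j^2}\Big),$$
$$S_l=p+\frac1\pi\operatorname{Im}\big[2L_Z(E_l+i\eta_1)-L_Z(E_l+2i\eta_1)\big]\qquad(1\le l\le r).$$
Note that $U/2\le S_0\le3U/2$. Take a smooth $f:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. Set
$$\Phi(Z)=f(n^{-\varepsilon}S_0)\prod_{l=1}^rf(S_l-l+1),$$
and set $\Phi(Z)=0$ if the rows of $Z$ are dependent.

Let $Y^G$ be an independent $q\times n$ matrix with i.i.d. $N(0,1/n)$ entries. We claim that it suffices to prove
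$$\mathbb E\Phi(Y)-\mathbb E\Phi(Y^G)\to0\tag{5.3}$$
for all $r$, all $s_l$, and all sufficiently small $\varepsilon$.

To see this, write $S_l=p-\sum_j\varrho((a_j-E_l)/\eta_1)$, where
$$\varrho(x)=\pi^{-1}\big(2\operatorname{arccot}x-\operatorname{arccot}(x/2)\big).$$
This function decreases from $1$ to $0$, and $|\varrho(x)-1_{x<0}|\le C|x|^{-3}$. Put $\eta_2=n^{-\varepsilon/2}\eta_0$. If $S_0\le n^\varepsilon$, the eigenvalues with $|a_j-E_l|\ge\eta_2$ cause a total smoothing error $O(n^{-3\varepsilon/2}U)=o(1)$. By (5.2), for full-rank $Y$ and large $n$,
$$1\{S_0\le n^\varepsilon/3,\ \lambda_l\le E_l-\eta_2\ \forall l\}\le\Phi(Y)\le1\{\lambda_l\le E_l+\eta_2\ \forall l\}.\tag{5.4}$$

By Fact 2, $Y$ has full rank w.h.p. By Fact 1, $S_0(Y^G)\prec1$. Applying (5.3) with $r=0$ and with $\varepsilon/2$ in place of $\varepsilon$ shows that $\mathbb P(S_0(Y)\le n^\varepsilon/3)\to1$. Now (5.3), (5.4) and Fact 1 give (TW).

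### 5.2 Large entries

Let $\kappa>0$ be a small constant, chosen in §5.3. Call an entry of $Y$ *heavy* if its modulus exceeds $\phi$, and *big* if its modulus exceeds $\kappa$. Let $J_k$ be the set of columns containing a big entry in the first $k$ rows.

Let $\mathcal A_k$ be the event that the first $k$ rows satisfy the following conditions.

1. There are at most $n^{0.6}$ heavy entries, and at most two in each row and each column.
2. Each column contains at most one big entry.
3. The principal submatrix $P_{J_kJ_k}$ has norm at most $\omega_+-\delta/2$.

The events $\mathcal A_k$ decrease in $k$, and $\mathcal A_0$ is the whole space. We claim that
$$\mathbb P(\mathcal A_q)\to1.\tag{5.5}$$

By (2.2), the expected number of heavy entries is $O_\prec(n^{0.53})$. The expected number of heavy triples in a common row or column is $O_\prec(n^{-0.41})$. This handles condition 1. Condition 2 fails with probability at most $n^3\bar F_\zeta(\kappa\sqrt n)^2$, which tends to zero by (H2).

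Columns belong to $J_q$ independently of each other and of $P$, each with probability at most $n\bar F_\zeta(\kappa\sqrt n)$. By (H3), $\max_{\mu\in J_q}P_{\mu\mu}\le\omega_+-\delta$ with probability tending to one. The off-diagonal part of $P_{J_qJ_q}$ has expected squared Frobenius norm at most $p\,n^2\bar F_\zeta(\kappa\sqrt n)^2\to0$. This proves (5.5).

### 5.3 The matrix with one row removed

Let $Y^k$ take its first $k$ rows from $Y$ and its other rows from $Y^G$. Call these blocks $Y_1$ and $Y_2$. Apply Fact 2 to $Y_1$, and to the Gaussian matrix obtained by restricting $Y_2$ to $\ker Y_1$. Since $\|Y_2\|\le C$ w.h.p., we obtain w.h.p.
$$|Y_1^Tv_1+Y_2^Tv_2|\ge\max\big(c|v_2|,\ c|v_1|-C|v_2|\big)\qquad\text{for all }v_1,v_2.$$
Thus $s_{\min}(Y^k)\ge c$ w.h.p.

Fix $k\ge1$. Let $Z$ be the common submatrix of $Y^k$ and $Y^{k-1}$ obtained by deleting row $k$.

**Applying Proposition 4.** Condition on $P$ and on the positions and values of the heavy entries in the first $k-1$ rows. Assume that $\mathcal A_{k-1}$ holds.

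The other entries of these rows are then i.i.d. By (2.2), they have mean $O_\prec(n^{-3/2}\phi^{-2})$ and variance $\varsigma^2/n$, where $\varsigma\to1$. Divide these rows by $\varsigma$, which does not change the kernel. The resulting matrix is
$$Z'=B+W,\qquad B=B_1+B_2 .$$
Here $B_1$ contains the big entries, and $B_2$ contains the other heavy entries and the conditional means. The matrix $W$ is as in Proposition 4. Also $\operatorname{rank}B\le n^{0.6}+1$ and $\|B_2\|\le3\kappa$.

Put $\Pi=(A-\omega_+)^{-1}$. By (2.1) and condition 3, $\Pi_{J_jJ_j}\succeq2\delta I$ on $\mathcal A_j$. Hence
$$V:=\gamma_+I+B_1\Pi B_1^T\succeq c(I+B_1B_1^T).$$
So $V^{-1/2}$ and $V^{-1/2}B_1$ are bounded. Therefore
$$M^\circ:=M_{B_1}(\omega_+,\gamma_+)=\begin{pmatrix}\Pi-\Pi B_1^TV^{-1}B_1\Pi&\Pi B_1^TV^{-1}\\V^{-1}B_1\Pi&-V^{-1}\end{pmatrix}$$
is bounded by a constant independent of $\kappa$ and of the sizes of the big entries. For small $\kappa$ we get $\|M_*-M^\circ\|\le C\kappa$, and Proposition 4 applies.

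**A positivity bound.** Let $b$ be the heavy part of row $k$ of $Y$, and let $b_1$ be its big part. We regard them as vectors in the first block. On $\mathcal A_k$, the vector $b_1$ is supported in $J_k\setminus J_{k-1}$, so
$$b_1^TM^\circ b_1=\min_v\Big[(b_1-B_1^Tv)^T\Pi(b_1-B_1^Tv)+\gamma_+|v|^2\Big]\ge2\delta|b_1|^2 .$$
Since $|b-b_1|\le2\kappa$, it follows that $b^TM_*b\ge2\delta|b|^2-C\kappa(1+|b|^2)$. We now fix $\kappa$ so small that
$$b^TM_*b\ge\delta|b|^2-\gamma_+/2\qquad\text{on }\mathcal A_k.\tag{5.6}$$

**Passing from $R$ to $G_Z$.** W.h.p. $s_{\min}(Z')\ge c$, so $N=Z'^T(Z'Z'^T)^{-1}$ is bounded. The system
$$(A-z)x+Z'^Tv=f_1,\qquad Z'x=f_2$$
has the solution
$$x=Nf_2+G_Z(z)\big(f_1-(A-z)Nf_2\big),\qquad v=N^T\big(f_1-(A-z)x\big).$$
Hence $\hat R=M_{Z'}(z,0)$ has upper left block $G_Z(z)$. For bounded $z$ and $\mu\le n$, it satisfies $\|\hat R\|\le C/\eta$ and $|\hat Re_\mu|\le C(1+|G_Ze_\mu|)$.

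The identity $R-\hat R=i\eta RI_2\hat R=i\eta\hat RI_2R$ shows that $|Re_\mu|$ and $|\hat Re_\mu|$ are comparable. Since $\eta|G_Ze_\mu|^2=\operatorname{Im}(G_Z)_{\mu\mu}$, we conclude that
$$\operatorname{Im}(G_Z)_{\mu\mu}\le C\operatorname{Im}R_{\mu\mu},\qquad\max_{\mu,\nu\le n}|(G_Z)_{\mu\nu}-R_{\mu\nu}|\le C\Big(\eta+\max_\mu\operatorname{Im}(G_Z)_{\mu\mu}\Big).\tag{5.7}$$

Apply (5.7) and Proposition 4(a) on a $1/n$-grid of energies, with $\eta=n^{-1+\varepsilon'}$ and $\varepsilon'$ arbitrarily small. It follows that the unit eigenvectors $u_j$ of $A_Z$ with $|a_j-\lambda_+|\le n^{-1/6}$ satisfy $\|u_j\|_\infty^2\prec1/n$.

Write $G=G_Z(z_0)$ and $\Gamma=\operatorname{Im}G$. The remaining eigenvalues contribute at most $\eta_0n^{1/3}$ to $\Gamma_{\mu\mu}$. Therefore, on $\mathcal A_{k-1}$,
$$\max_\mu\Gamma_{\mu\mu}\prec n^{-1/3}(1+U(Z)).\tag{5.8}$$

**The good event.** Put $g=n^{-1}\operatorname{Tr}\operatorname{Re}G$ and $K=\operatorname{Re}G-gI$. Let $\mathcal G_k$ be the event that $\mathcal A_{k-1}$ holds, $s_{\min}(Z)\ge c$, $U(Z)\le2n^\varepsilon$, and
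$$\max_\mu\Gamma_{\mu\mu}\le n^{-1/3+2\varepsilon},\qquad\max_{\mu,\nu\le n}|G_{\mu\nu}-(M_*)_{\mu\nu}|+|g-\gamma_+|\le n^{-c_0/2}.$$
This event depends only on $(P,Z)$. By (5.7), (5.8) and Proposition 4(b), it holds w.h.p. on $\mathcal A_{k-1}\cap\{U(Z)\le2n^\varepsilon\}$.

On $\mathcal G_k$, the matrix $K$ satisfies the hypotheses of Lemma 5, because $|Ge_\mu|^2=\Gamma_{\mu\mu}/\eta_0\le n^{1/3+2\varepsilon}$. Proposition 4(c) and (5.7) give
$$\mathbb E\Big[1_{\mathcal G_k}\frac1n\sum_\mu|K_{\mu\mu}|\Big]\prec n^{-1/6-c_0/2}+\mathbb E\ell(P).\tag{5.9}$$

### 5.4 The replacement

By interlacing, adding a row changes $S_0$ by $O(1)$. So if $U(Z)>2n^\varepsilon$, then $\Phi(Y^k)=\Phi(Y^{k-1})=0$. On $\mathcal A_{k-1}$ we may therefore restrict the difference $\Phi(Y^k)-\Phi(Y^{k-1})$ to $\mathcal G_k$, at negligible cost. Condition on $(P,Z)$ in this event.

The function $\Phi$ involves $2r+2$ spectral points $z$. Each satisfies $|z-z_0|\le C\eta_0$ and $\operatorname{Im}z\ge n^{-\varepsilon}\eta_0$. Hence, for real $a$,
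$$\Big|\frac1{a-z}-\operatorname{Re}\frac1{a-z_0}\Big|\le Cn^\varepsilon\operatorname{Im}\frac1{a-z_0}.$$
Let $D_1,\dots,D_d$ be the real and imaginary parts of the matrices $G_Z(z)-\operatorname{Re}G$. By the spectral theorem and Cauchy–Schwarz,
$$\|D_l\|_{\max}\le\sigma:=Cn^{-1/3+3\varepsilon}.$$

Use the notation of Lemma 5, and let $d_z=\hat y^T(G_Z(z)-\operatorname{Re}G)\hat y$. If $g+h>0$, then (5.1) becomes
$$L_{Z^+}(z)-L_Z(z)=\log\Big(1+\frac{d_z}{g+h}\Big)+(\text{a real number independent of }z).$$
The last term cancels from each of $S_0,\dots,S_r$.

Thus $\Phi(Z^+)-\Phi(Z)$ is an explicit function of $(\mathbf d,h)$ that vanishes at $\mathbf d=0$. For any constant $c_*>0$, its derivatives are uniformly bounded on $\{g+h\ge c_*/2,\ |\mathbf d|\le c_*/4\}$. Multiplying by a smooth cutoff gives a function $\psi$ as in Lemma 5 such that
$$\Phi(Z^+)=\Phi(Z)+\psi(\mathbf d(y),h(y))\qquad\text{if }g+h(y)\ge c_*\text{ and }|\mathbf d(y)|\le c_*/8.\tag{5.10}$$

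We check these two conditions. By (2.4), $|\mathbf d(y)|\prec\sigma$ for either choice of row $k$.

Let $y$ be row $k$ of $Y$, decomposed as in (2.3). Fact 3 gives w.h.p.
$$w^T(\operatorname{Re}G)w=\gamma_++o(1),\qquad\|(\operatorname{Re}G)w\|_\infty=o(1),\qquad|w|\le2 .$$
On $\mathcal A_k$, the vector $b$ has at most two nonzero entries. By (5.6), w.h.p. on $\mathcal A_k$,
$$y^T(\operatorname{Re}G)y=b^TM_*b+\gamma_++o(1+|b|^2)\ge c_*|y|^2$$
for a suitable constant $c_*>0$. This says that $g+h(y)\ge c_*$. For the Gaussian row, $b=0$ w.h.p., so the same bound holds without any condition on $\mathcal A_k$.

Both $\Phi$ and $\psi$ are bounded. Row $k$ is independent of $(P,Z)$, so Lemma 5 applies conditionally. Combining it with (5.9) and (5.10), we get
$$\begin{aligned}\big|\mathbb E\Phi(Y^k)1_{\mathcal A_k}-\mathbb E\Phi(Y^{k-1})1_{\mathcal A_{k-1}}\big|\le{}&C\,\mathbb P(\mathcal A_{k-1}\setminus\mathcal A_k)\\&+O_\prec\Big(\sigma\big[n^{-3/4}+\tau_nn^{-1/6-c_0/2}+\tau_n\mathbb E\ell(P)\big]\Big).\end{aligned}$$
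Sum over $k\le q$, and use $\tau_n\prec n^{-1/2}$ and (H1):
$$|\mathbb E\Phi(Y)-\mathbb E\Phi(Y^G)|\le C\,\mathbb P(\mathcal A_q^c)+O_\prec\Big(n^{3\varepsilon}\big[n^{-1/12}+n^{-c_0/2}+n^{-\delta}\big]\Big).$$
By (5.5), this tends to zero for small $\varepsilon$. This proves (5.3), and hence Theorem 3. ∎

## 6. Proof of Theorem 1

### 6.1 Sufficiency

Put $e(t)=t^6\bar F_\xi(t)\bar F_\zeta(t)$. By (T), this function is bounded and tends to zero. The problem is symmetric in $X$ and $Y$, so we may assume $\beta\ge\alpha$. Then $\beta\ge3$. We verify the hypotheses of Theorem 3.

**Verification of (H2).** This is immediate if $\beta>3$. Otherwise $\alpha=\beta=3$. Choose $\kappa_n\to0$ so slowly that
$$n^3\bar F_\xi(\kappa_n\sqrt n)\bar F_\zeta(\kappa_n\sqrt n)=\kappa_n^{-6}e(\kappa_n\sqrt n)\to0 .$$
The smaller of these two tail probabilities is $o(n^{-3/2})$. Split the integers $n$ into two sets according to which is smaller, and interchange $X$ and $Y$ on one set. Then (H2) holds along each set, which is enough.

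**The diagonal of $P$.** On the exponentially unlikely event that $X$ is not of full rank, replace $P$ by an independent uniformly distributed projection of rank $p$. Then the $P_{\mu\mu}$ are identically distributed with mean $c_1$.

Let $x$ be the first column of $X$, and let $S=XX^T-xx^T$. By Fact 2, $S\succeq cI$ w.h.p. Let $T$ be the function $s\mapsto1/\max(s,c)$ applied to $S$. Then $T$ is bounded and independent of $x$, and w.h.p.
$$P_{11}=\frac{\vartheta}{1+\vartheta},\qquad \vartheta=x^TTx .$$
Decompose
$$\vartheta-\mathbb E\vartheta=\sum_iT_{ii}\Big(x_i^2-\frac1n\Big)+\sum_{i\ne j}T_{ij}x_ix_j+\frac{\operatorname{Tr}T-\mathbb E\operatorname{Tr}T}n.\tag{6.1}$$

The second term has second moment $O(1/n)$. So does the third, by the Efron–Stein inequality, since replacing one column changes $\operatorname{Tr}T$ by $O(1)$ by interlacing. By the argument for (2.5), the first term has $L^1$ norm $O(\tau_n(\xi)^{1/2})$.

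The map $\vartheta\mapsto\vartheta/(1+\vartheta)$ is Lipschitz on $[0,\infty)$, and $\mathbb EP_{11}=c_1$. Therefore
$$\Big|\frac{\mathbb E\vartheta}{1+\mathbb E\vartheta}-c_1\Big|+\mathbb E\ell(P)\le C\tau_n(\xi)^{1/2}\to0.\tag{6.2}$$

**Verification of (H1).** We have $\tau_n(\zeta)\le n^{1-\min(\beta,4)/2+o(1)}$, and similarly for $\xi$. If $\beta\ge4$, (H1) follows from $\ell(P)\le1$. Otherwise $\alpha\le\beta<4$, and (6.2) gives
$$\tau_n(\zeta)\,\mathbb E\ell(P)\le n^{3/2-(\alpha+\beta)/4-\beta/4+o(1)}\le n^{-3/4+o(1)}.$$

**Verification of (H3).** Fix $\delta\in(0,1/12)$ with $2\delta\le\omega_+-c_1$. Given $\kappa>0$, put $N=n^2\bar F_\zeta(\kappa\sqrt n)$. By (H2), $N=o(\sqrt n)$. It suffices to show that $N\,\mathbb P(P_{11}>c_1+\delta)\to0$, and we may assume $N>0$.

In the first sum of (6.1), truncate the $x_i$ at $\kappa$. This changes the mean by $o(1)$. Apply the fourth-moment inequality to the truncated sum, and Chebyshev's inequality to the other two terms. With $v_j=n\mathbb E|x_1|^j1_{|x_1|\le\kappa}$, (6.2) gives
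$$\mathbb P(P_{11}>c_1+\delta)\le C\big(n^{-1}+n\bar F_\xi(\kappa\sqrt n)+v_8+v_4^2\big).$$
After multiplication by $N$, the first two terms tend to zero, by (H2) and (T) respectively.

For $s\le\kappa$, Chebyshev's inequality and the monotonicity of $\bar F_\zeta$ give
$$n\bar F_\xi(s\sqrt n)\le\min\big(s^{-2},\ N^{-1}s^{-6}e(s\sqrt n)\big).$$
Insert this into $v_j\le\int_0^\kappa js^{j-1}n\bar F_\xi(s\sqrt n)\,ds$. For $j=4$, substitute $s=N^{-1/4}u$. We obtain
$$Nv_8\le8\int_0^\kappa s\,e(s\sqrt n)\,ds,\qquad N^{1/2}v_4\le4\int_0^\infty\min\big(u,\ u^{-3}e(uN^{-1/4}\sqrt n)\big)\,du .$$
Both integrals tend to zero by dominated convergence, since $N^{-1/4}\sqrt n\to\infty$.

Thus (H3) holds, and Theorem 3 gives (TW).

### 6.2 Necessity

Fix $L>8$. Let $\mathcal E_\mu$ be the event that column $\mu$ of $X$ and column $\mu$ of $Y$ both contain an entry of modulus greater than $L$. These events are independent. Finite variance gives $n\bar F_\xi(L\sqrt n)\to0$, and likewise for $\zeta$. Hence $\mathbb P(\mathcal E_1)\to0$ and
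$$n\,\mathbb P(\mathcal E_1)=(1+o(1))\,npq\,\bar F_\xi(L\sqrt n)\,\bar F_\zeta(L\sqrt n).$$

If (T) fails, choose $t_j\to\infty$ with $e(t_j)\ge c>0$. Along $n_j=\lfloor(t_j/L)^2\rfloor$, the probability of $\bigcup_\mu\mathcal E_\mu$ is bounded away from zero. If $e(t)\to\infty$, this probability tends to one along all $n$.

Condition on the first $\mu$ for which $\mathcal E_\mu$ occurs, and on column $\mu$ of both matrices. Using only these columns, choose rows $x$ of $X$ and $y$ of $Y$ with $|x_\mu|,|y_\mu|>L$.

Every other column $\nu$ is conditioned at most on $\mathcal E_\nu^c$, so its entries have conditional second moment at most $2/n$. With conditional probability at least $1-4/L$, we therefore have $\sum_{\nu\ne\mu}(x_\nu^2+y_\nu^2)\le L$. On that event,
$$\sqrt{\lambda_1}\ge\frac{|x\cdot y|}{|x|\,|y|}\ge\frac{1-1/L}{1+1/L}.$$
Since $L$ is arbitrary, both assertions of Theorem 1(2) follow. ∎
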